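\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp threshold for stabilization]{The sharp coupling threshold for stabilization in a coupled PDE-ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a second order ODE coupled with a heat equation, a system which includes the kinematic model of a forest. For a non-monotone ODE-component, Efendiev and Zelik proved that every trajectory converges to an equilibrium when the coupling constant $\alpha$ is small.

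We show that this can fail for larger $\alpha$. For analytic $N$-shaped concave-convex nonlinearities in the bistable regime, we find an explicit necessary and sufficient condition for stabilization in all domains.

For $f(v)=v^3-v$, all trajectories converge in every domain if $\alpha\le1/3$. If $\alpha>1/3$, every ball in $\R^2$ or $\R^3$ carries a non-convergent trajectory with continuous initial data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper deals with the long-time behavior of the system
\begin{equation}\label{main}
\begin{cases}
\Dt^2v+\varphi(v)\Dt v+f(v)=\alpha w,\\
\Dt w-\Dx w+w=v,\quad \partial_nw\big|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\le3$, is bounded, connected and smooth, and $\alpha>0$. The damping $\varphi$ is strictly positive and $f$ is dissipative; see Section \ref{s2} for the precise assumptions.

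The system comes from the forest model of Kuznetsov, Antonovsky, Biktashev and Aponina \cite{K},
\begin{equation}\label{forest}
\begin{cases}
\Dt u=p_1w-(\gamma(v)+p_2)u,\\
\Dt v=p_2u-p_3v,\\
\Dt w-p_4\Dx w+p_5w=p_6v,\quad\partial_nw\big|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\gamma(v)=\gamma_0+\gamma_1(v-\gamma_2)^2$ and all parameters are positive. Eliminating $u$ and rescaling, one gets \eqref{main} with a cubic $f$.

Since \eqref{main} has a Lyapunov function, it is natural to ask whether every trajectory converges to a single equilibrium. The $\omega$-limit sets of \eqref{forest} were studied in \cite{CTY}. For monotone $f$, there is a smooth global attractor \cite{EZ}, and convergence for the forest model has been obtained from the \L ojasiewicz--Simon inequality \cite{Iw,LC}. For non-monotone $f$, there are uncountably many discontinuous equilibria and compactness is lost. Efendiev and Zelik \cite[Theorem 4.4]{EZ} proved that all trajectories still converge in $L^p$, provided that the zeros of $f$ are simple and $\alpha$ is sufficiently small. They left the case of larger $\alpha$ open. Later work on related systems treats the stability of discontinuous equilibria \cite{CMKS} and the convergence of special classes of trajectories \cite{Ca}. We know of no earlier result which settles the question for all trajectories beyond weak coupling.

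We show that stabilization does not hold for all $\alpha$, and we locate the point where it breaks down. Call $f$ \emph{$N$-shaped} if it is real analytic and $f'$ has exactly two zeros $a<b$, both simple. Call it \emph{concave-convex} if, in addition, it is concave on $(-\infty,a)$ and convex on $(b,\infty)$. For $w\in H:=(f(b)/\alpha,f(a)/\alpha)$, the equation $f(v)=\alpha w$ has three roots $q_1(w)<q_2(w)<q_3(w)$, which we call phases. Put
\begin{equation}\label{theta}
\theta(w):=\frac{w-q_1(w)}{q_3(w)-q_1(w)},\qquad
\Cal M:=\{w\in H:\ 0<\theta(w)<1\}.
\end{equation}
Thus $\theta(w)$ is the fraction of phase $3$ in a fine mixture of the stable phases $1$ and $3$ which is in equilibrium with the constant $w$. We speak of the bistable regime if $\Cal M\ne\varnothing$. This is the case for every $\alpha$ if $f$ has three zeros and the outer two have opposite signs, since then $0\in\Cal M$.

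Our main result, Theorem \ref{Th.iff}, says that for concave-convex $f$ in the bistable regime, \emph{all trajectories stabilize in all domains if and only if}
\begin{equation}\label{crit}
\theta'(w)\ge0\quad\text{for all }w\in\Cal M.
\end{equation}
The damping $\varphi$ plays no role. For every cubic with three distinct real zeros, we compute the optimal bound on $\alpha$ (Theorem \ref{Th.cubic}). In particular, for $f(v)=v^3-v$ and any given ball in $\R^2$ or $\R^3$,
$$
\text{all trajectories stabilize}\quad\Longleftrightarrow\quad\alpha\le1/3.
$$
Non-convergent trajectories also occur among the positive solutions of \eqref{forest}; see Remark \ref{Rem.forest}.

The positive part follows from a criterion valid for general $f\in C^2$ (Theorem \ref{Th.stab}), which contains the stabilization theorem of \cite{EZ}. We prove that the phase of almost every point eventually freezes, and that a frozen distribution of phases supports at most one equilibrium. The uniqueness condition is a variant of the sublinearity condition of \cite{BO}.

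For the negative part, we keep small sets of points on the unstable phase $q_2$ and release them one after another. This idea is due to Park and Pego \cite{PP}, who used it for the nonlocal ODE $\Dt u=-f(u)+\int f(u)$. There the solution drifts along a curve of equilibria which comes from a linear relation between the phases. Such relations are excluded by the non-degeneracy condition of Andrews and Ball \cite{AB}; see also \cite{BS}. Our mechanism needs no such relation. We produce a non-radial pattern in a ball by symmetry breaking, and the small sets exert a torque on it. The pattern is unstable, so the trajectory has to be found by a degree argument. In contrast to the parabolic counterexamples of \cite{PR}, the nonlinearity is analytic.

The counterexamples rely on rotational symmetry. When \eqref{crit} fails, we do not decide what happens in an interval or in a given non-symmetric domain. Nor do we classify the case $\Cal M=\varnothing$.

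Section \ref{s2} describes the limit points of an arbitrary trajectory, and Section \ref{s3} proves stabilization. Section \ref{s4} studies the elliptic problem for a mixture of phases. The non-convergent trajectories are built in Section \ref{s5}, which ends with the main theorems. The Appendix contains an ODE lemma used in that construction.

\section{Dissipation integrals and limit points}\label{s2}

As in \cite{EZ}, we always assume that $\varphi,f\in C^2(\R)$ and
\begin{equation}\label{assum}
\varphi(v)\ge c,\qquad f(v)v\ge c|v|^{2+\eb_0}-C,\qquad f'(v)\ge-C
\end{equation}
for some positive $c$, $C$, $\eb_0$. We put $F(v):=\int_0^vf$. By \cite[Section 2]{EZ}, any initial data
$$
(v,\Dt v,w)\big|_{t=0}\in\Phi_\infty:=[L^\infty(\Omega)]^2\times[L^\infty(\Omega)\cap H^1(\Omega)]
$$
generate a unique global trajectory. It is bounded in $\Phi_\infty$ and satisfies
\begin{equation}\label{dis}
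\int_0^\infty\big(\|\Dt v\|_{L^2}^2+\|\Dt w\|_{L^2}^2\big)\,dt<\infty.
\end{equation}

We also use standard regularity for the heat equation in \eqref{main}; see \cite{He}. Let $W^{2,p}_N$ be the subspace of $W^{2,p}(\Omega)$ with the Neumann condition. If $v$ is bounded and $w(0)\in W^{2,8}_N$, then $w(t)$ is bounded in $C^{1,1/2}(\bar\Omega)$ and H\"older continuous in $t$ with values in $C(\bar\Omega)$, uniformly for $t\ge0$. The bounds depend only on $\|v\|_{L^\infty}$ and $\|w(0)\|_{W^{2,8}}$. Moreover, $\Dt w,\Dx w\in L^2((0,T)\times\Omega)$ for all $T$. For $w(0)\in L^\infty$ the same holds for $t\ge1$. In particular, the set $\omega$ of limit points of $w(t)$ in $C^1(\bar\Omega)$, as $t\to\infty$, is non-empty and compact.

\begin{definition}
A trajectory \emph{stabilizes} if there is an equilibrium $(V,0,W)$ such that $w(t)\to W$ in $C^1(\bar\Omega)$ and $(v(t),\Dt v(t))\to(V,0)$ almost everywhere, hence in $L^p(\Omega)$ for all $p<\infty$.
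\end{definition}

For fixed $x$, the first equation of \eqref{main} has the form
\begin{equation}\label{ode}
y''+\varphi(y)y'+f(y)=h(t).
\end{equation}

\begin{lemma}\label{Lem.res}
Let $y$ solve \eqref{ode} with $h\in H^1(t_1,t_2)$, and let $r:=f(y)-h$. Then
$$
\int_{t_1}^{t_2}r^2\,dt\le C\int_{t_1}^{t_2}(|y'|^2+|h'|^2)\,dt-2\,[y'r]_{t_1}^{t_2},
$$
where $C$ depends only on a bound for $|y|$.
\end{lemma}
\begin{proof}
Since $r=-y''-\varphi(y)y'$, integration by parts gives
$$
\int r^2=-[y'r]+\int y'(f'(y)y'-h')-\int\varphi(y)y'r.
$$
Apply Young's inequality.
\end{proof}

Let $M_-\le M_+$ be the smallest and the largest root of $f(v)=\alpha v$, and let $I:=(M_-,M_+)$. Note that $f'(M_\pm)\ge\alpha$.

\begin{proposition}\label{Prop.lim}
Every trajectory has the following properties.
\begin{enumerate}
\item $f(v)-\alpha w\in L^2(\R_+\times\Omega)$. For almost every $x$, both $\Dt v(t,x)$ and $f(v(t,x))-\alpha w(t,x)$ tend to zero as $t\to\infty$.
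\item If $t_m\to\infty$ and $w(t_m)\to W$, then $v(t_m)$ converges weakly-star to some $V\in L^\infty$, and $W=(1-\Dx)^{-1}V$.
\item For almost every $x$, all limit points of $v(t,x)$ lie in $[M_-,M_+]$. Each $W\in\omega$ either is one of the constants $M_\pm$ or maps $\bar\Omega$ into $I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{dis}, Lemma \ref{Lem.res} and Fubini's theorem, both functions are square integrable on $\R_+\times\Omega$, and hence in $t$ for almost every $x$. They are uniformly continuous for $t\ge1$, so they tend to zero.

(2) By \eqref{dis}, the $L^2$-oscillations of $v$ and $w$ on $[t_m,t_m+1]$ tend to zero. Integrating the heat equation over this interval, we see that every weak-star limit point of $v(t_m)$ equals $(1-\Dx)W$.

(3) Let $w^*:=\max_{W\in\omega}\max W$, and let $y^*$ be the largest root of $f(y)=\alpha w^*$. By (1), $\limsup v(t,x)\le y^*$ almost everywhere. So $V\le y^*$ in (2), and the maximum principle gives $w^*\le y^*$. Thus $f(y^*)\le\alpha y^*$, which forces $y^*\le M_+$. The lower bound is symmetric. Hence $M_-\le V\le M_+$, and the last claim follows from the strict positivity of the Neumann Green function.
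\end{proof}

\section{The stable case: stabilization without weak coupling}\label{s3}

If $M_-=M_+$, every trajectory stabilizes by Proposition \ref{Prop.lim}. So let $M_-<M_+$, and assume that
\begin{equation}\label{nofold}
f'(v)\ne0\quad\text{whenever }f(v)\in\alpha I.
\end{equation}
Since $f$ is proper, the solutions of $f(v)=\alpha w$, $w\in I$, then form finitely many $C^2$ branches $q_1<\dots<q_N$. Critical values of $f$ at the ends of $\alpha I$ are allowed. Our second assumption is that there is a positive concave function $\Psi\in C^1(I)$ such that
\begin{equation}\label{psi}
\rho_i(w):=\frac{q_i(w)-w}{\Psi(w)}\quad\text{is strictly decreasing on $I$ for every $i$}.
\end{equation}

\begin{lemma}\label{Lem.uniq}
Let \eqref{nofold} and \eqref{psi} hold, and let $i:\Omega\to\{1,\dots,N\}$ be measurable. Then the problem
\begin{equation}\label{frozen}
-\Dx W+W=q_{i(x)}(W),\qquad W\in W^{2,8}_N,\quad W(\bar\Omega)\subset I,
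\end{equation}
has at most one solution.
\end{lemma}
\begin{proof}
Let $W_1,W_2$ be solutions, and put $z_k:=\Theta(W_k)$, where $\Theta'=1/\Psi$. Then
$$
-\Dx z_k=\rho_{i(x)}(W_k)+\Psi'(W_k)|\Nx z_k|^2.
$$
Suppose that $z:=z_1-z_2$ has maximum $2\eb>0$. On $\{z\ge\eb\}$, the difference $W_1-W_2$ has a positive lower bound. Hence on this set $\rho_{i(x)}(W_1)-\rho_{i(x)}(W_2)\le-c_0<0$ and $\Psi'(W_1)\le\Psi'(W_2)$, so that
$$
-\Dx z+c_0\le C|\Nx z|.
$$
Multiply by $\zeta^k$, where $\zeta:=(z-\eb)^+$, and integrate. Young's inequality gives
$$
c_0\int_\Omega\zeta^k\le\int_\Omega\big(C\zeta^k|\Nx\zeta|-k\zeta^{k-1}|\Nx\zeta|^2\big)\le\frac{C^2\eb}{4k}\int_\Omega\zeta^k,
$$
which is false for large $k$. Thus $W_1\le W_2$, and by symmetry $W_1=W_2$.
\end{proof}

\begin{theorem}\label{Th.stab}
Under assumptions \eqref{assum}, \eqref{nofold} and \eqref{psi}, every trajectory of \eqref{main} stabilizes.
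\end{theorem}
\begin{proof}
Suppose first that $\omega$ contains neither $M_+$ nor $M_-$. By Proposition \ref{Prop.lim}, the values of $w(t)$ lie in a fixed compact subinterval of $I$ for large $t$. So for almost every $x$ we eventually have $f(v(t,x))\in\alpha I$. By continuity, $v(t,x)$ then stays on one branch $i(x)$, and
$$
v(t,x)-q_{i(x)}(w(t,x))\to0.
$$
Therefore every $W\in\omega$ solves the same problem \eqref{frozen}. By Lemma \ref{Lem.uniq}, $\omega$ is a single point, and the trajectory stabilizes.

Now let $w(t_m)\to M_+$ for some $t_m\to\infty$; the case of $M_-$ is symmetric. Then $v(t_m)$ converges weakly to $M_+$, while $(v(t_m)-M_+)^+\to0$ in $L^1$. So $v(t_m)\to M_+$ in $L^1$, and we may assume that it converges almost everywhere. If $w(t)\to M_+$, then $f(v(t,x))\to\alpha M_+$. Since $f'(M_+)>0$, this gives $v(t,x)\to M_+$ almost everywhere, as required.

Suppose that $w(t)\not\to M_+$. Fix $y_0<M_+$ with $f'>0$ on $[y_0,M_+]$, and let $q$ be the inverse of $f/\alpha$ on this interval. By \eqref{psi}, $q(w)-w$ has at most one zero in $I$. So we can choose $\eb>0$ such that $w_\eb:=M_+-\eb\in I$ and
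$$
f(y_0)<\alpha w_\eb,\qquad q(w)\ne w\ \text{ on }[w_\eb,M_+),\qquad\liminf_{t\to\infty}\min_xw(t,x)<w_\eb.
$$
For large $m$, let $t_m'$ be the first time after $t_m$ at which $\min_xw=w_\eb$. We may assume that $w(t_m')\to W$.

For almost every $x$ and all large $m$, we have $v(t_m,x)>y_0$ and $f(v(t,x))>f(y_0)$ on $[t_m,t_m']$. Hence $v(t_m',x)>y_0$, and so $v(t_m',x)\to q(W(x))$. Thus $-\Dx W=q(W)-W$ and $\int_\Omega(q(W)-W)=0$. But the integrand does not change sign, and it is non-zero near a minimum point of $W$. This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor.expl}
If $f'(v)\notin[0,\alpha]$ whenever $f(v)\in\alpha I$, then every trajectory stabilizes.
\end{corollary}
Indeed, here $q_i'=\alpha/f'(q_i)<1$, and we may take $\Psi=1$. The roots $M_\pm$ remain bounded as $\alpha\to0$. So, if the zeros of $f$ are simple, this condition holds for small $\alpha$, and we recover \cite[Theorem 4.4]{EZ}.

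To reach the sharp threshold we need a better $\Psi$. For $N$-shaped $f$, put
$$
k_1(w):=w-q_1(w)\quad(w\le f(a)/\alpha),\qquad k_3(w):=q_3(w)-w\quad(w\ge f(b)/\alpha),
$$
where $q_1$ and $q_3$ are the inverses of $f/\alpha$ on $(-\infty,a]$ and $[b,\infty)$. Then $\theta=k_1/(k_1+k_3)$. Differentiating the identity $w=(1-\theta)q_1+\theta q_3$, we get
\begin{equation}\label{Lambda}
\Lambda(w):=(1-\theta)q_1'+\theta q_3'-1=-(q_3-q_1)\theta'.
\end{equation}

\begin{lemma}\label{Lem.lever}
Let $f$ be concave-convex. If $I\subset\Cal M$ and $\theta$ is strictly increasing on $I$, then \eqref{nofold} and \eqref{psi} hold.
\end{lemma}
\begin{proof}
Condition \eqref{nofold} follows from $I\subset H$. The functions $k_1,k_3$ are positive and concave on $I$, hence so is $\Psi:=k_1k_3/(k_1+k_3)$. With $\vartheta_i:=(q_i-q_1)/(q_3-q_1)\in[0,1]$, we have
$$
\frac{q_i-w}{\Psi}=\frac{\vartheta_i}{\theta}-\frac{1-\vartheta_i}{1-\theta}.
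$$
The right-hand side increases in $\vartheta_i$ and strictly decreases in $\theta$. Finally, $\vartheta_1=0$, $\vartheta_3=1$, and $\vartheta_2$ is decreasing, because $q_2-q_1$ decreases and $q_3-q_2$ increases.
\end{proof}

\begin{proposition}\label{Prop.suff}
Let $f$ be concave-convex, let $\Cal M\ne\varnothing$, and let \eqref{crit} hold. Then every trajectory stabilizes.
\end{proposition}
\begin{proof}
By concavity, $\Cal M=\{w\in H:k_1>0,\ k_3>0\}$ is an interval $(w_-,w_+)$. Suppose that $k_1(w_-)>0$. If $k_3(w_-)=0$, then $\theta(w_-)=1$, which contradicts \eqref{crit}. If $k_3(w_-)>0$, then $w_-=f(b)/\alpha$. In this case $q_3'\to+\infty$ at $w_-$, so $\theta'\to-\infty$ by \eqref{Lambda}, again a contradiction.

Thus $k_1(w_-)=0$. By concavity, $k_1<0$ to the left of $w_-$, so $w_-=M_-$. In the same way, $k_3(w_+)=0$ and $w_+=M_+$. The analytic non-decreasing function $\theta$ runs from $0$ to $1$ on $I=\Cal M$, so it is strictly increasing. Apply Lemma \ref{Lem.lever} and Theorem \ref{Th.stab}.
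\end{proof}

For $N$-shaped $f$, define $b'<a$ and $a'>b$ by $f(b')=f(b)$ and $f(a')=f(a)$. A cubic of this kind can be written as
\begin{equation}\label{cubic}
f(v)=f(v_0)+\kappa\big((v-v_0)^3-3l^2(v-v_0)\big),\qquad\kappa,l>0,
\end{equation}
with $a,b=v_0\mp l$ and $b',a'=v_0\mp2l$. It has three distinct real zeros exactly when $f(b)<0<f(a)$. In that case we define
\begin{equation}\label{alphastar}
\frac1{\alpha_*}:=\max\Big\{\frac{a'}{f(a)},\ \frac{b'}{f(b)}\Big\}.
\end{equation}
Since $a'-b'=4l$ and $f(a)-f(b)=4\kappa l^3$, we have $0<\alpha_*<2\kappa l^2$.

\begin{proposition}\label{Prop.cubic}
If the cubic \eqref{cubic} has three distinct real zeros and $\alpha\le\alpha_*$, then every trajectory stabilizes.
\end{proposition}
\begin{proof}
The inequality $\alpha\le\alpha_*$ means that $f(a')\ge\alpha a'$ and $f(b')\le\alpha b'$. Outside $(b',a')$ we have $f'\ge9\kappa l^2>\alpha$. Hence $M_\pm\in[b',a']$, and $\alpha M_\pm=f(M_\pm)\in[f(b),f(a)]$. So $I\subset H$, and we may assume $M_-<M_+$.

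Let $r_1\le r_2$ be the roots of $f(v)=\alpha M_+$ other than $M_+$, and let $r_3\le r_4$ be the roots of $f(v)=\alpha M_-$ other than $M_-$. Then
$$
M_-<r_1\le r_2<r_3\le r_4<M_+,\qquad q_1(I)=(M_-,r_1),\qquad q_3(I)=(r_4,M_+).
$$
The function $f(v)-\alpha v$ is positive at $r_2$ and negative at $r_3$, so its third root $M_0$ lies in $(r_2,r_3)$. Factoring the three cubics involved, we find for $w=f(v)/\alpha$ that
$$
\frac{v-w}{(M_+-w)(w-M_-)}=\frac{\alpha\,(v-M_0)}{\kappa\,(v-r_1)(v-r_2)(v-r_3)(v-r_4)}.
$$
By logarithmic differentiation, the right-hand side is strictly decreasing for $v>r_4$, where it is positive, and for $v<r_1$, where it is negative. Hence $k_1,k_3>0$ on $I$, and $k_3/k_1$ is strictly decreasing there. Apply Lemma \ref{Lem.lever} and Theorem \ref{Th.stab}.
\end{proof}

\section{Unstable mixtures: symmetry breaking in a ball}\label{s4}

From now on, $f$ is $N$-shaped and $\Omega\subset\R^n$, $n\in\{2,3\}$, is a ball centered at the origin. If the three phases are finely mixed in proportions $\mu_i$, the equation for equilibria becomes
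\begin{equation}\label{mix}
-\Dx w=G(w):=\sum_{i=1}^3\mu_iq_i(w)-w,\qquad\partial_nw\big|_{\partial\Omega}=0.
\end{equation}
This is the Euler--Lagrange equation of
$$
J(w):=\frac12\|w\|_{H^1}^2-\sum_{i=1}^3\mu_i\int_\Omega Q_i(w),\qquad Q_i(w):=wq_i(w)-\frac{F(q_i(w))}\alpha,
$$
because $Q_i'=q_i$. We shall choose the $\mu_i$ so that $J$ has a saddle structure far from all radial functions.

Let $0<\lambda_1<\lambda_2$ be the first distinct eigenvalues of the Neumann Laplacian. The eigenspace $E$ of $\lambda_1$ consists of the functions $\Phi(|x|)\,e\cdot x$, $e\in\R^n$, for a fixed profile $\Phi$. They are odd, and $O(n)$ acts transitively on the unit sphere of $E$. Let $\Pi$ be the $L^2$-orthogonal projector onto $E$, and fix $\psi\in E$ with $\|\psi\|_{L^2}=1$. The operator $L:=-\Dx-\lambda_1$ is invertible on $E^\perp$, and $\psi^2\in E^\perp$. Put
$$
\sigma:=-\lambda_1(L^{-1}\psi^2,\psi^2)/\|\psi\|_{L^4}^4.
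$$
By scaling, $\sigma$ depends only on $n$. Moreover, $\sigma<1$, since $-\lambda_1L^{-1}$ is the identity on constants and is negative on their orthogonal complement in $E^\perp$.

For $w\in H$ we have $q_1',q_3'>0>q_2'$, so the point $(q_2,q_2')$ lies below the chord joining $(q_1,q_1')$ and $(q_3,q_3')$. Hence the system
\begin{equation}\label{mu}
\sum\mu_i=1,\qquad\sum\mu_iq_i(w)=w,\qquad\sum\mu_iq_i'(w)=1+\lambda
\end{equation}
has a unique solution $\mu(w,\lambda)\in\R^3$. It is analytic in $w$ and affine in $\lambda$, and $\mu_2>0$ if and only if $\lambda<\Lambda(w)$. Define
$$
c_k(w,\lambda):=\frac1{k!}\sum\mu_i(w,\lambda)q_i^{(k)}(w),\qquad K:=\lambda c_3-2\sigma c_2^2,\qquad\Lambda_*:=\sup_{\Cal M}\Lambda.
$$
By \eqref{Lambda}, condition \eqref{crit} fails exactly when $\Lambda_*>0$. Moreover, $\Lambda_*=\infty$ if
\begin{equation}\label{fold}
b'<f(b)/\alpha<b\qquad\text{or}\qquad a<f(a)/\alpha<a'.
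\end{equation}
Indeed, \eqref{fold} says that $\theta\in(0,1)$ at an endpoint of $H$, and at that endpoint $q_3'$ or $q_1'$ blows up.

\begin{lemma}\label{Lem.level}
For every $\lambda\in(0,\Lambda_*)$, with at most two exceptions, there is $\bar w\in H$ such that all $\mu_i(\bar w,\lambda)$ are positive and $K(\bar w,\lambda)\ne0$. If $f$ is cubic, there are no exceptions.
\end{lemma}
\begin{proof}
Since $K(\cdot,\lambda)$ is analytic on $H$, it is enough to show that the weights are positive at some point and that $K(\cdot,\lambda)\not\equiv0$.

\emph{Step 1: expansion at a fold.} Near $w_0:=f(b)/\alpha$ we have $q_{3,2}(w)=A(w)\pm\sqrt{w-w_0}\,B(w)$, with $A,B$ analytic, $A(w_0)=b$ and $B(w_0)>0$. At $w=w_0+\eb^2$, write $\mu_3+\mu_2=m$ and $\mu_3-\mu_2=\eb\nu$. As a function of $\zeta$,
$$
\sum\mu_iq_i(\zeta)=(1-m)q_1(\zeta)+mA(\zeta)+\eb\nu\sqrt{\zeta-w_0}\,B(\zeta).
$$
So \eqref{mu} becomes the following system, with coefficients evaluated at $w$:
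$$
(1-m)q_1+mA+\eb^2\nu B=w,\qquad(1-m)q_1'+mA'+\nu(B/2+\eb^2B')=1+\lambda.
$$
It is non-degenerate at $\eb=0$. As $\eb\to0$, we get
$$
m\to m_0:=\frac{w_0-b'}{b-b'},\qquad\frac{\nu B}2\to\lambda-\lambda_0,
$$
where $\lambda_0:=(1-m_0)q_1'(w_0)+m_0A'(w_0)-1$. Consequently, $\eb^2c_2\to-(\lambda-\lambda_0)/4$ and $\eb^4c_3\to(\lambda-\lambda_0)/8$, so that
$$
\eb^4K\to\tfrac18(\lambda-\lambda_0)\big((1-\sigma)\lambda+\sigma\lambda_0\big).
$$
Since $\sigma<1$, this limit vanishes for at most two values of $\lambda$.

\emph{Step 2: positivity.} Under the first condition in \eqref{fold}, $m_0\in(0,1)$, and the weights of Step 1 are positive for small $\eb$. The second condition is symmetric.

Suppose that \eqref{fold} fails. Take a component of $\Cal M$ on which $\sup\Lambda>\lambda$. At each of its ends, $\theta$ equals $0$ or $1$. The value $1$ requires $w\ge b$, and the value $0$ requires $w\le a$. So $\theta$ cannot decrease from $1$ to $0$, and $\Lambda\le0$ somewhere in the component. Hence the component contains a boundary point $w_1$ of the set $\{\Lambda>\lambda\}$. There $\mu(w_1,\lambda)=(1-\theta,0,\theta)$. At nearby points with $\Lambda>\lambda$, all three weights are positive.

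\emph{Step 3: the cubic.} Let $f$ be given by \eqref{cubic}. Put $\xi:=(\alpha w-f(v_0))/(2\kappa l^3)$ and $k:=d\xi/dw$. The functions $q_i-v_0$ have the form $2l\cos((\arccos\xi+2\pi j)/3)$. So they, and their linear combinations, satisfy
$$
(1-\xi^2)u''=k\xi u'-\tfrac19k^2u,\qquad(1-\xi^2)u'''=3k\xi u''+\tfrac89k^2u',
$$
where primes denote derivatives in $w$. By \eqref{mu},
$$
2(1-\xi^2)c_2=\ell(\xi):=k\xi(1+\lambda)-\tfrac19k^2(w-v_0),
$$
an affine function of $\xi$ with slope $k(\lambda+8/9)$. Further,
$$
6(1-\xi^2)^2K=P(\xi):=\lambda\big[3k\xi\ell+\tfrac89k^2(1+\lambda)(1-\xi^2)\big]-3\sigma\ell^2.
$$
Let $\xi_0$ be the root of $\ell$. If $\xi_0\ne\pm1$, then $P(\xi_0)\ne0$. If $\xi_0=\pm1$, then $P'(\xi_0)=\lambda k^2\xi_0(11\lambda+8)/9\ne0$. So the polynomial $P$ is non-zero for every $\lambda>0$.
\end{proof}

\begin{proposition}\label{Prop.saddle}
Suppose that all $\mu_i(\bar w,\lambda_1)$ are positive and $K:=K(\bar w,\lambda_1)\ne0$. For every small $\delta>0$ there exist positive weights $\mu_i$ with sum $1$, a number $c$, an open set $\Cal N\subset C(\bar\Omega)$, a bounded open box $D\subset\R^d$ containing $0$, and continuous maps $\Gamma:\bar D\to W^{2,8}_N$ and $\eta:C(\bar\Omega)\to\R^d$, such that:
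\begin{enumerate}
\item every $w\in\bar{\Cal N}$ is non-radial and satisfies $|w-\bar w|\le\delta$;
\item problem \eqref{mix} has no weak solution on $\partial\Cal N$;
\item $\Gamma(s)\in\Cal N$, $\eta(\Gamma(s))=s$ and $J(\Gamma(s))\le c$ for $s\in\bar D$, and the last inequality is strict on $\partial D$;
\item $J(w)\ge c$ if $w\in\bar{\Cal N}\cap H^1$ and $\eta(w)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We take $\mu=\mu(\bar w,\lambda)$ with $\lambda$ near $\lambda_1$, so that $G(\bar w)=0$ and $G'(\bar w)=\lambda$. If $\delta$ and $|\lambda-\lambda_1|$ are small, the weights are positive and
\begin{equation}\label{gap}
\lambda_1/2\le G'(w)\le(\lambda_1+\lambda_2)/2\quad\text{for }|w-\bar w|\le\delta.
\end{equation}
For small $z\in E$, the implicit function theorem gives $W(z)\in W^{2,8}_N$ close to $\bar w$ with
$$
\Pi W(z)=z,\qquad\Dx W(z)+G(W(z))\in E.
$$
It is smooth in $(z,\lambda)$ and $O(n)$-equivariant. Hence $J(W(z))=j_\lambda(\|z\|_{L^2})$, where
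$$
j_\lambda'(r)=\lambda_1r-\big(G(W(r\psi)),\psi\big)=(\lambda_1-\lambda)r+O(r^2).
$$
At $\lambda=\lambda_1$ we have $W(r\psi)=\bar w+r\psi+c_2r^2L^{-1}\psi^2+O(r^3)$. Therefore
$$
j_{\lambda_1}'(r)=-r^3\big(2c_2^2(L^{-1}\psi^2,\psi^2)+c_3\|\psi\|_{L^4}^4\big)+O(r^4)
=-\frac{K\|\psi\|_{L^4}^4}{\lambda_1}\,r^3+O(r^4).
$$
Choose $r_2>0$ so small that $Kj_{\lambda_1}'(r_2)<0$ and $|W(z)-\bar w|<\delta/2$ for $\|z\|_{L^2}\le r_2$. Next fix $\lambda$ with $K(\lambda_1-\lambda)>0$, so close to $\lambda_1$ that both properties persist, and write $j=j_\lambda$. Finally, choose $r_1\in(0,r_2)$ with $Kj'(r_1)>0$. Set
$$
\Cal N:=\{w\in C(\bar\Omega):\ \|w-\bar w\|_C<\delta,\ \ r_1<\|\Pi w\|_{L^2}<r_2\}.
$$
Property (1) is clear, since $\Pi$ annihilates radial functions.

Write $w\in\bar{\Cal N}\cap H^1$ as $w=W(z)+s_1+y$, where $z=\Pi w$, $s_1$ is a constant, and $y$ is orthogonal to $E$ and to the constants. Suppose that $w$ solves \eqref{mix}. Subtract the equation for $W(z)$ and test with $y-s_1$. This gives
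$$
\int_\Omega\big(|\Nx y|^2-g\,y^2+g\,s_1^2\big)=0,
$$
with a function $g(x)$ obeying the bounds \eqref{gap}. So $y=0$ and $s_1=0$. Then $w=W(z)$ and $j'(\|z\|_{L^2})=0$, which implies $w\in\Cal N$. This proves (2).

By \eqref{gap}, $J$ is strictly concave in the direction $s_1$ and convex in the direction $y$. Its derivative at $W(z)$ vanishes in both directions. Hence, as long as the arguments stay within $\delta$ of $\bar w$,
\begin{equation}\label{minimax}
J(W(z)+s_1)<j(\|z\|_{L^2})\le J(W(z)+y),\qquad s_1\ne0.
\end{equation}
Let $\eta_1(w)$ be the mean value of $w-W(r\psi)$, where $r=\min\{\|\Pi w\|_{L^2},r_2\}$. By equivariance, $\eta_1(w)=s_1$ in the above decomposition.

If $K<0$, then $j$ attains its minimum $c$ over $[r_1,r_2]$ at an interior point $r_*$. Take $d=1$, $D=(-\delta/4,\delta/4)$, $\Gamma(s)=W(r_*\psi)+s$ and $\eta=\eta_1$.

If $K>0$, then $j$ attains its maximum $c$ at an interior point $r_*$. Choose $r_1<r_1'<r_*<r_2'<r_2$ with $j(r_1'),j(r_2')<c$. Take $d=2$, $D=(-\delta/4,\delta/4)\times(r_1'-r_*,r_2'-r_*)$, and
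$$
\Gamma(s)=W((r_*+s_2)\psi)+s_1,\qquad\eta(w)=(\eta_1(w),\|\Pi w\|_{L^2}-r_*).
$$
In both cases, (3) and (4) follow from \eqref{minimax}.
\end{proof}

\section{The unstable case: non-stabilization and the sharp threshold}\label{s5}

Let $\bar w$ be as in Proposition \ref{Prop.saddle}. We use the notation of the Appendix at the level $\bar h=\alpha\bar w$. Thus $y_i=q_i(\bar w)$, and $\Cal O$ is the arc formed by these three equilibria of the ODE and by the shifts of the heteroclinic orbits $Y_1,Y_3$ issuing from $y_2$. For $Y\in\Cal O$ and $h$ uniformly close to $\bar h$, Lemma \ref{Lem.shadow} provides a solution $S(Y,h)$ of \eqref{ode} which follows $Y$ on the whole line. We fix the objects of Proposition \ref{Prop.saddle} with $\alpha\delta\le\delta_0$, where $\delta_0$ comes from that lemma.

A \emph{schedule} is a continuous map $\bar\Omega\ni x\mapsto Y_x\in\Cal O$. It prescribes the phase of each point and the time at which the point leaves the unstable phase. We first show that schedules with nearly the right proportions of phases are realized by trajectories that never leave $\bar{\Cal N}$.

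\begin{proposition}\label{Prop.real}
There is a set $\Cal C\subset\bar{\Cal N}$, compact in $C^1(\bar\Omega)$, with the following property. Let $Y^m$ be schedules such that the indicator functions of $\Omega_i^m:=\{x:Y_x^m\equiv y_i\}$ converge weakly-star to $\mu_i$, $i=1,2,3$. Then, for all large $m$, system \eqref{main} has a trajectory with continuous initial data such that
\begin{equation}\label{follow}
w(t)\in\Cal C\ \text{ for all }t\ge0,\qquad v(\cdot,x)=S(Y_x^m,\alpha w(\cdot,x)).
\end{equation}
Here $w(t):=w(0)$ for $t<0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a finite time problem.} Let $T\ge0$, $s\in\bar D$, and let $w:[0,T]\to\bar{\Cal N}$ be continuous. Extend $w$ by $w(0)$ for $t<0$ and by $w(T)$ for $t>T$, and define $v$ by the formula in \eqref{follow}. We call $(w,s)$ a \emph{$T$-solution} if
$$
\Dt w-\Dx w+w=v\ \text{ on }(0,T),\qquad\partial_nw\big|_{\partial\Omega}=0,\qquad w(0)=\Gamma(s),\qquad\eta(w(T))=0.
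$$
The function $v$ is bounded independently of $m$ and $T$. So all $T$-solutions take values in
$$
\Cal C:=\{w\in\bar{\Cal N}:\ \|w\|_{C^{1,1/2}}\le C_0\}
$$
and are uniformly H\"older continuous in $t$. The constant $C_0$ does not depend on the schedule or on $T$.

Define $i_\pm(x)$ by $Y_x^m(\pm\infty)=y_{i_\pm(x)}$, and put
$$
J_\pm(w):=\tfrac12\|w\|_{H^1}^2-\int_\Omega Q_{i_\pm(x)}(w).
$$
Since $\sum\mu_i=1$, the complement of $\bigcup_i\Omega_i^m$ has measure tending to zero. As $\Cal C$ is compact, it follows that $\eb_m:=\max_\pm\sup_{\Cal C}|J_\pm-J|\to0$.

For a $T$-solution and almost every $x$,
$$
\Dt\big(\tfrac12|\Dt v|^2+F(v)-\alpha wv\big)=-\varphi(v)|\Dt v|^2-\alpha v\,\Dt w.
$$
By Lemma \ref{Lem.shadow}(3), the expression in brackets tends to $-\alpha Q_{i_-}(w(0))$ as $t\to-\infty$, and to $-\alpha Q_{i_+}(w(T))$ as $t\to+\infty$. Integrate over $\R\times\Omega$, divide by $\alpha$, and add the heat equation tested with $\Dt w$ on $(0,T)$. We obtain
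\begin{equation}\label{energy}
\int_\R\int_\Omega\Big(\frac{\varphi(v)}\alpha|\Dt v|^2+|\Dt w|^2\Big)=J_-(w(0))-J_+(w(T))\le J(\Gamma(s))-c+2\eb_m,
\end{equation}
where we used property (4) of Proposition \ref{Prop.saddle}. By property (3), $s\notin\partial D$ for large $m$. Moreover, \eqref{energy} and Lemma \ref{Lem.res} give
\begin{equation}\label{small}
\|\Dt w\|_{L^2(\R\times\Omega)}^2+\|f(v)-\alpha w\|_{L^2(\R\times\Omega)}^2\le C\eb_m,
\end{equation}
with $C$ independent of $T$.

\emph{Step 2: for large $m$, no $T$-solution meets $\partial\Cal N$, whatever $T$ is.} Otherwise, along a subsequence, there are $T_m$-solutions $(w_m,s_m)$ and times $t_m\in[0,T_m]$ with $w_m(t_m)\in\partial\Cal N$. We may assume that $w_m(t_m)\to W\in\partial\Cal N$ in $C^1$.

If $t_m\le1$ for infinitely many $m$, then \eqref{small} gives $W\in\Gamma(\bar D)\subset\Cal N$, which is impossible. So let $t_m>1$. By \eqref{small}, $w_m(t_m+\cdot)\to W$ in $L^2((-1,0)\times\Omega)$, and its time derivative tends to zero there. On $\Omega_i^m$, Lemma \ref{Lem.shadow}(4) gives $|v_m-q_i(w_m)|\le C|f(v_m)-\alpha w_m|$. Hence $v_m(t_m+\cdot)$ converges weakly to $\sum\mu_iq_i(W)$. Thus $W$ solves \eqref{mix}, contrary to property (2).

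\emph{Step 3: existence of $T$-solutions.} Fix a large $m$ and any $T_*>0$. Consider the bounded open set
$$
\Cal U:=\{(w,s)\in C([0,T_*]\times\bar\Omega)\times\R^d:\ w(t)\in\Cal N\text{ for all }t,\ \ s\in D\}.
$$
Given $(w,s)\in\bar{\Cal U}$ and $T\in[0,T_*]$, construct $v$ from $w|_{[0,T]}$ as in Step 1. Let $\tilde w$ solve the Neumann heat problem with source $v$ and initial value $\Gamma(s)$. Put
$$
\Cal F_T(w,s):=\big(\tilde w(\min\{\cdot,T\}),\ s-\eta(\tilde w(T))\big).
$$
By Lemma \ref{Lem.shadow}(2) and parabolic regularity, this map is continuous and compact on $[0,T_*]\times\bar{\Cal U}$. Its fixed points are $T$-solutions, so by Steps 1 and 2 none lies on $\partial\Cal U$.

At $T=0$ we have $\Cal F_0(w,s)=(\Gamma(s),0)$. The maps $(w,s)\mapsto(\Gamma(\vartheta s),0)$, $0\le\vartheta\le1$, take values in $\Cal U$ and join $\Cal F_0$ to a constant. By homotopy invariance of the Leray--Schauder degree \cite{De}, $\deg(\mathrm{Id}-\Cal F_{T_*},\Cal U,0)=1$. So a $T_*$-solution exists.

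\emph{Step 4: the limit $T_*\to\infty$.} By the Arzel\`a--Ascoli theorem, a subsequence of these solutions converges locally uniformly on $\R\times\bar\Omega$. By Lemma \ref{Lem.shadow}(2), the limit satisfies \eqref{follow} and solves \eqref{main} for $t\ge0$. The same assertion shows that $v(0,x)$ and $\Dt v(0,x)$ are continuous in $x$.
\end{proof}

We now choose a schedule that is incompatible with convergence.

\begin{theorem}\label{Th.non}
Let \eqref{assum} hold and let $f$ be $N$-shaped. Let $\Omega$ be a ball in $\R^2$ or $\R^3$ with $\lambda_1<\Lambda_*$. Then, except for at most two values of the radius, \eqref{main} has a trajectory with continuous initial data such that $w(t)$ has no limit as $t\to\infty$, even in the sense of distributions. If $f$ is cubic, no radius is exceptional.
\end{theorem}
\begin{proof}
Lemma \ref{Lem.level} provides $\bar w$, so Proposition \ref{Prop.real} is available. Let $X$ range over the infinitesimal rotations $x_\imath\partial_\jmath-x_\jmath\partial_\imath$. The set $\Cal C$ is compact in $C^1$ and contains no radial function. Hence there are distinct points $z_1,\dots,z_l\in\Omega$ such that
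\begin{equation}\label{points}
\text{for every $W\in\Cal C$ there are $X$ and $j$ with }XW(z_j)\ne0.
\end{equation}
Extend the sequence $z_j$ periodically, $z_{j+l}=z_j$.

\emph{Step 1: the schedule.} Divide the radius of $\Omega$ into $m$ equal parts, and divide each part in the proportions $\mu_1:\mu_2:\mu_3$. Assign the constants $y_1,y_2,y_3$ to the corresponding spherical shells. Since $\Cal O$ is an arc, a change on shells of total measure at most $1/m$ turns this into a radial schedule $Y^{\rm rad}$ which equals $y_3$ near every $z_j$. Choose disjoint balls $B_j=B(z_j,\rho)\subset\Omega$, $j=1,\dots,l$, with $\rho\le1/m$, such that $Y^{\rm rad}=y_3$ on their closures. Put
$$
r_k:=\rho\,4^{-k^2},\qquad t_k:=r_1^{-2n}+\dots+r_k^{-2n}.
$$
On $B_j\setminus\{z_j\}$, let $\tau(x)$ be a continuous non-increasing function of $|x-z_j|$ which tends to $-\infty$ at $\partial B_j$ and satisfies
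$$
\tau(x)=t_k\quad\text{for }2r_{k+l}\le|x-z_j|\le r_k,\qquad k\equiv j\pmod l.
$$
Define $Y_x^m:=Y_3(\cdot-\tau(x))$ on these punctured balls, $Y_{z_j}^m:=y_2$, and $Y_x^m:=Y_x^{\rm rad}$ elsewhere. These schedules satisfy the hypothesis of Proposition \ref{Prop.real}. Fix a large $m$ and the corresponding trajectory.

Let $Z(t):=\{x\in\bigcup B_j:\tau(x)>t\}$, with $\tau(z_j)=+\infty$. For $k>l$ and $t_{k-1}<t<t_k$,
\begin{equation}\label{Z}
B(z_k,r_k)\subset Z(t)\subset\bigcup_{i=k}^{k+l-1}B(z_i,2r_i).
\end{equation}

\emph{Step 2: the torque is square integrable.} Let $\iota(t,x)$ and $\iota_0(t,x)$ be the phases at time $t$ of $Y_x^m$ and $Y_x^{\rm rad}$, as defined in the Appendix. They agree outside $Z(t)$. On $Z(t)$ we have $\iota=2$ and $\iota_0=3$. By Lemma \ref{Lem.shadow}(4) and Proposition \ref{Prop.lim}(1),
$$
v-q_\iota(w)\in L^2(\R_+\times\Omega).
$$
The field $X$ generates isometries of $\Omega$, and $\iota_0(t,\cdot)$ is radial. Therefore, for almost every $t$,
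$$
\int_\Omega(\Dx w-w)Xw=-\frac12\int_\Omega X(|\Nx w|^2+w^2)=0,\qquad\int_\Omega q_{\iota_0}(w)Xw=0.
$$
Multiplying the heat equation by $Xw$, we conclude that
$$
\Cal T_X(t):=\int_{Z(t)}(q_2(w)-q_3(w))Xw=\int_\Omega\big(q_\iota(w)-v+\Dt w\big)Xw.
$$
Since $Xw$ is bounded, \eqref{dis} shows that $\Cal T_X\in L^2(\R_+)$.

\emph{Step 3: contradiction.} Suppose that $w(t)\to W$ in distributions. Then $W\in\Cal C$ and the convergence holds in $C^1$. Take $X$ and $j$ from \eqref{points}. The integrand in the definition of $\Cal T_X$ converges uniformly to a continuous function which does not vanish at $z_j$. By \eqref{Z}, for large $k\equiv j\pmod l$ and $t_{k-1}<t<t_k$,
$$
|\Cal T_X(t)|\ge2c_0r_k^n-Cr_{k+1}^n\ge c_0r_k^n,
$$
where $c_0>0$ is independent of $k$. Hence $\int_{t_{k-1}}^{t_k}\Cal T_X^2\,dt\ge c_0^2$ for infinitely many $k$. This contradicts Step 2.
\end{proof}

We can now state the two sharp results.

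\begin{theorem}\label{Th.iff}
Let \eqref{assum} hold, let $f$ be $N$-shaped and concave-convex, and let $\alpha>0$ be such that $\Cal M\ne\varnothing$.
\begin{enumerate}
\item If $\theta'\ge0$ on $\Cal M$, then every trajectory of \eqref{main} stabilizes, in every bounded smooth domain of dimension $n\le3$.
\item Otherwise, every sufficiently large ball in $\R^2$ or $\R^3$ carries a trajectory with continuous initial data for which $w(t)$ has no limit.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{Prop.suff}. In case (2) we have $\Lambda_*>0$. Since $\lambda_1\to0$ as the radius grows, Theorem \ref{Th.non} applies.
\end{proof}

\begin{theorem}\label{Th.cubic}
Let \eqref{assum} hold, let $f$ be a cubic with three distinct real zeros, and let $\alpha_*$ be given by \eqref{alphastar}.
\begin{enumerate}
\item If $\alpha\le\alpha_*$, then every trajectory stabilizes, in every bounded smooth domain of dimension $n\le3$.
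\item There is $\alpha^*\in(\alpha_*,\infty]$ such that, for $\alpha_*<\alpha<\alpha^*$, every ball in $\R^2$ or $\R^3$ carries a trajectory with continuous initial data for which $w(t)$ has no limit. If $f'(0)\le0$, one can take $\alpha^*=\infty$.
\end{enumerate}
In particular, for $f(v)=v^3-v$ we have $\alpha_*=1/3$ and $\alpha^*=\infty$.
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{Prop.cubic}. For (2), by symmetry we may assume that $f(b)/\alpha_*=b'$. Since $f(b)<0$, we have $b'<f(b)/\alpha<0$ for all $\alpha>\alpha_*$. So \eqref{fold} holds when $\alpha$ is close to $\alpha_*$. If $f'(0)\le0$, then $b\ge0$, and \eqref{fold} holds for all $\alpha>\alpha_*$. Under \eqref{fold} we have $\Lambda_*=\infty$, and Theorem \ref{Th.non} applies to every ball. For $v^3-v$ we have $a'=-b'=2/\sqrt3$ and $f(a)=-f(b)=2/(3\sqrt3)$.
\end{proof}

\begin{remark}\label{Rem.forest}
The forest model \eqref{forest} reduces to \eqref{main} with
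$$
f(v)=\frac{p_3(\gamma(v)+p_2)v}{p_5^2},\qquad\varphi(v)=\frac{\gamma(v)+p_2+p_3}{p_5},\qquad\alpha=\frac{p_1p_2p_6}{p_5^3}.
$$
This cubic is non-monotone exactly when $\gamma_1\gamma_2^2>3(\gamma_0+p_2)$. In that case $0<b'<b$ and $f(b)>0$, so \eqref{fold} holds on the non-empty interval $f(b)/b<\alpha<f(b)/b'$. For these $\alpha$, Theorem \ref{Th.non} gives a non-convergent trajectory in every disc.

This trajectory is positive. Indeed, $w>0$ because $H\subset(0,\infty)$. By \eqref{follow}, $u$ and $v$ are bounded solutions of the first two equations of \eqref{forest} on the whole time axis. The variation of constants formula then gives $u>0$ and $v>0$.
\end{remark}

\begin{remark}
It is asked in \cite[Remark 4.6]{EZ} whether the convergence for small $\alpha$ is exponential. In general there is no rate at all. Let $f$ be $N$-shaped with three zeros, and apply Lemma \ref{Lem.shadow} with $\bar h=0$. Let $M$ bound all the functions $S(Y,h)$, and let $\alpha$ be small, in particular $\alpha M\le\delta_0$. Given a schedule, send $w$ to the solution of the heat problem with zero initial value and source $S(Y_x,\alpha w(\cdot,x))$. This map is continuous and compact on the set $\{|w|\le M\}$ with the locally uniform topology, and it preserves this set. By the Schauder--Tychonoff theorem, the schedule is realized by a trajectory.

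Take $Y_x=Y_3(\cdot-\tau(x))$, where $\tau\to+\infty$ at one point of $\Omega$. The trajectory stays within $C\alpha$ of $Y_x$, so its limit $V$ satisfies
$$
\|v(t)-V\|_{L^1}\ge c\,|\{x:\tau(x)>t+C\}|.
$$
The right-hand side decays as slowly as we please.
\end{remark}

\section{Appendix. Non-autonomous perturbations of heteroclinic orbits}\label{s6}

Let $f$ be $N$-shaped and let $\bar h\in(f(b),f(a))$. Denote by $g_1<g_2<g_3$ the branches of $f^{-1}$ near $\bar h$, so that $q_i(w)=g_i(\alpha w)$, and put $y_i:=g_i(\bar h)$. For equation \eqref{ode} with $h\equiv\bar h$, the points $y_1,y_3$ are hyperbolic sinks and $y_2$ is a saddle.

Along the two branches of the unstable manifold of $y_2$, the energy $\frac12|y'|^2+F(y)-\bar hy$ is strictly below its value at the saddle. So they never cross $y=y_2$, and by LaSalle's principle they converge to $y_1$ and $y_3$ respectively. Denote these solutions by $Y_1,Y_3$, with the time origin chosen so that $Y_i'(0)\ne0$. Let
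$$
\Cal O:=\{y_1,y_2,y_3\}\cup\{Y_i(\cdot-\tau):\ i=1,3,\ \tau\in\R\},
$$
with the topology of locally uniform convergence. This set is an arc, since $Y_i(\cdot-\tau)$ tends to $y_2$ as $\tau\to+\infty$ and to $y_i$ as $\tau\to-\infty$.

The \emph{phase} $\iota(Y,t)$ of $Y\equiv y_i$ is $i$. The phase of $Y=Y_i(\cdot-\tau)$ is $2$ for $t<\tau$ and $i$ for $t\ge\tau$.

\begin{lemma}\label{Lem.shadow}
There are $\delta_0,C>0$ such that, for $Y\in\Cal O$ and $h\in C_b(\R)$ with $|h-\bar h|\le\delta_0$, equation \eqref{ode} has a solution $y=S(Y,h)$ on $\R$ with the following properties.
\begin{enumerate}
\item $\|y-Y\|_{C_b^2}\le C\|h-\bar h\|_{C_b}$.
\item $S$ commutes with time shifts. If $Y^m\to Y$ and $h_m\to h$ locally uniformly, then $S(Y^m,h_m)\to S(Y,h)$ in $C^2_{loc}(\R)$.
\item If $h\equiv h_\pm$ near $\pm\infty$ and $Y(\pm\infty)=y_{i_\pm}$, then $(y,y')\to(g_{i_\pm}(h_\pm),0)$ as $t\to\pm\infty$.
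\item For all $t$,
$$
|y(t)-g_{\iota(Y,t)}(h(t))|\le C|f(y(t))-h(t)|+C\chi_{[\tau-C,\tau+C]}(t),
$$
where the last term is absent if $Y$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{ode} defines a $C^1$ map from $C_b^2(\R)$ to $C_b(\R)$. Its derivative at $Y$ is
$$
\Cal Lz=z''+\varphi(Y)z'+(f'(Y)+\varphi'(Y)Y')z.
$$
If $Y$ is constant, $\Cal L$ is an isomorphism by hyperbolicity.

Let $Y=Y_i$. By the roughness of exponential dichotomies \cite{Co}, the equation $\Cal Lz=0$ is exponentially stable on $\R_+$ and has a dichotomy on $\R_-$ with a one-dimensional unstable space. That space corresponds to $Y'$. So, for a bounded right-hand side, the solutions bounded on $\R_-$ form an affine line parallel to $Y'$, and all of them are bounded on $\R_+$. Since $Y'(0)\ne0$, the map $z\mapsto(\Cal Lz,z(0))$ is an isomorphism.

Apply the inverse function theorem at the five solutions $y_1,y_2,y_3,Y_1,Y_3$, and shift in time. We obtain $\rho,\delta_0,C>0$ with $C\delta_0\le\rho$ and the following property. There is exactly one solution $y$ of \eqref{ode} such that $\|y-Y\|_{C_b^2}\le\rho$ and, in the case $Y=Y_i(\cdot-\tau)$, such that $y(\tau)=Y_i(0)$. This solution satisfies (1), and the construction commutes with shifts.

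In the setting of (2), the functions $S(Y^m,h_m)$ are precompact in $C^2_{loc}$, by (1) and the equation. Every limit point solves \eqref{ode} and lies within $\rho$ of $Y$. If $Y$ is non-constant, the shifts $\tau_m$ converge to $\tau$, so the condition at $\tau$ also passes to the limit. Uniqueness gives (2).

Property (3) follows by applying (2) to the shifts $Y(\cdot+t)$ and $h(\cdot+t)$, since $S(y_i,h_\pm)\equiv g_i(h_\pm)$ for small $\delta_0$.

Finally, let $\delta_0$ be small, and suppose that $Y$ is constant or $|t-\tau|$ is large. Then $y(t)$ and $g_\iota(h(t))$ lie in a neighbourhood of $y_\iota$ on which $|f'|$ has a positive lower bound. This gives (4) for such $t$. For the remaining $t$, the left-hand side of (4) is bounded.
\end{proof}

\end{document}
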